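\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Laplacian Vanishing Theorem]{A Short Proof of the Laplacian Vanishing Theorem for Quantized Singular Liouville Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article we give a short proof of the Laplacian vanishing theorem of Wei and Zhang: if solutions of $\Delta u_k+|x|^{2N}H_ke^{u_k}=0$ have a non-simple blowup at the origin and $N\ge 2$, then $\Delta(\log H_k)(0)\to 0$. The only result of blowup analysis that we use is the Brezis-Merle alternative. For $N=1$ the original statement is known to need a correction. In this case our computation gives the identity that replaces it, and we show that the Laplacian need not vanish even when the coefficient function is fixed.
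\end{abstract}

\maketitle

\section{Introduction}
This article is concerned with sequences of solutions of
\begin{equation}\label{eq-u}
\Delta u_k+|x|^{2N}H_k(x)e^{u_k}=0\quad \mbox{in}\quad B_{\tau}\subset \mathbb R^2,
\end{equation}
where $N$ is a positive integer and $\tau>0$ is fixed. The standing assumptions are
\begin{equation}\label{as-1}
\left\{\begin{array}{l}
\|H_k\|_{C^3(\bar B_{\tau})}\le C,\quad \frac 1C\le H_k\le C\quad \mbox{in}\quad \bar B_{\tau},\\ \\
\int_{B_{\tau}}|x|^{2N}H_ke^{u_k}\le C,\\ \\
|u_k(x)-u_k(y)|\le C,\quad x,y\in \partial B_{\tau},
\end{array}\right.
\end{equation}
together with the absence of blowup away from the origin:
\begin{equation}\label{as-2}
\max_K u_k\le C(K)\quad \mbox{for every compact } K\subset B_{\tau}\setminus\{0\}.
\end{equation}
The origin is a \emph{non-simple} blowup point if the spherical Harnack inequality fails around it, that is, if
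\begin{equation}\label{as-3}
u_k(p_k)+2(N+1)\log |p_k|\to \infty\quad \mbox{for some points } p_k\to 0.
\end{equation}

The Laplacian vanishing theorem of Wei and Zhang \cite[Theorem 1.1]{wz-jems} asserts that non-simple blowup forces $\Delta(\log H_k)(0)\to 0$. Our main purpose is to give a short proof of this assertion for every $N$ for which it is true.

\begin{thm}\label{thm-1}
Let $N\ge 2$ and let $u_k$ be solutions of (\ref{eq-u}) that satisfy (\ref{as-1}), (\ref{as-2}) and (\ref{as-3}). Then
$$\lim_{k\to\infty}\Delta(\log H_k)(0)=0.$$
\end{thm}

The statement printed in \cite{wz-jems} differs from this one in two ways. First, its integral bound has no weight $|x|^{2N}$. That hypothesis is stronger than ours and is in fact incompatible with (\ref{as-3}), so that, read literally, the statement holds vacuously for all $N\ge 1$ (Remark \ref{rem-weight}). The intended bound is the weighted one, as in \cite{dwz-second,dwz-sharp}. Second, it includes $N=1$. D'Aprile, Wei and Zhang \cite[Theorem 1.6 and Remark 1.8]{dwz-sharp} have recently shown, using coefficients that depend on $k$, that this case needs a further hypothesis, and they add a non-degeneracy condition on the Hessian.

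Our proof also determines what is true for $N=1$. Let $\bar u_k$ be the average of $u_k$ on $\partial B_{\tau}$, let $\phi_k$ be the harmonic function in $B_{\tau}$ with boundary value $u_k-\bar u_k$, and set $h_k=H_ke^{\phi_k}$. We identify $x$ with $z=x_1+ix_2$.

\begin{thm}\label{thm-2}
Let $N=1$ and let $u_k$ be solutions of (\ref{eq-u}) that satisfy (\ref{as-1}), (\ref{as-2}) and (\ref{as-3}). Then
\begin{equation}\label{n-one}
\lim_{k\to\infty}\Big(\Delta(\log H_k)(0)+4\,\frac{p_k}{\bar p_k}\,\frac{\partial_z^2h_k(0)}{h_k(0)}\Big)=0.
\end{equation}
In particular, if $\nabla h_k(0)\to 0$, then $\det D^2h_k(0)\to 0$.
\end{thm}

In the setting of \cite{dwz-sharp} one has $h_k=H_k$ and $\nabla H_k(0)=0$. There Theorem \ref{thm-2} excludes non-simple blowup when the Hessian is uniformly non-degenerate, and so it contains the corrected statement. The second term in (\ref{n-one}) cannot be removed, even for a fixed coefficient:

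\begin{thm}\label{thm-3}
Let $N=1$, $\tau=1$ and $H_k(x)=e^{-2x_2^2}$, so that $\Delta\log H_k\equiv -4$. There are solutions $u_k$ of (\ref{eq-u}), constant on $\partial B_1$, that satisfy (\ref{as-1}), (\ref{as-2}) and (\ref{as-3}).
\end{thm}

Equation (\ref{eq-u}) is the local form of a mean field equation near a Dirac source of strength $4\pi N$. Kuo-Lin \cite{kuo-lin} and Bartolucci-Tarantello \cite{bt} proved that a non-simple blowup consists of $N+1$ bubbles at the vertices of a shrinking regular polygon. The argument of \cite{wz-jems} starts from this picture and from the estimates of \cite{wz-adv,wz-plms}. It compares $u_k$ with $N+1$ global solutions through successively sharper estimates for the linearized equation, and it separates cases according to the size of the polygon relative to the height of the bubbles. The higher order results of \cite{dwz-high} follow the same scheme. For $N=1$ and the Dirichlet problem on a disk there is another approach by Pohozaev identities \cite{dwz-high,dwz-second}, which, as its authors point out, does not extend to $N\ge 2$.

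The proof below makes no estimate inside a bubble, and the height of the bubbles never appears. With $v=u+\log H$, the real function $e^{-v/2}$ solves a linear equation of second order in $z$. The coefficient of this equation is holomorphic up to an error governed by $\Delta\log H$, so it can be expanded by Cauchy's formula. The exponents of the equation at the origin are $0$ and $N+1$, and this resonance imposes one condition on the Fourier mode of order $N+1$. For the regular polygon that condition is Theorem \ref{thm-1}.

The linear equation is classical when $H$ is constant. Its coefficient then comes from the Schwarzian derivative of the developing map, and the resonance condition says that its solutions have no logarithmic term; see \cite{eremenko,clw}, and \cite{lwy} for Toda systems. The corresponding quadratic differential has also been used in blowup analysis, for example in \cite{jzz}. Our contribution is an approximate form of this condition for variable $H$.

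The article is arranged as follows. Section two contains the linear equation and the resonance condition. In section three we expand the coefficient, and in section four we recover the polygon. Theorem \ref{thm-1} is proved in section five. Section six, which is not needed for Theorem \ref{thm-1}, treats $N=1$.

\medskip

{\bf Notation:} We set $n=N+1$ and $D=\{0<|z|<1\}$. $B_r$ is the disk of radius $r$ about the origin, $dA$ is the area element, and $\Delta=4\partial_z\partial_{\bar z}$. Constants $C$ and those in $O(\cdot)$ do not depend on $k$. We pass to subsequences freely, which is harmless because every subsequence satisfies the same hypotheses.

\section{Preliminary discussions}
We shall use the following case of \cite[Theorem 3]{bm}.

\medskip

\emph{Theorem A (Brezis-Merle): Let $-\Delta w_k=A_ke^{w_k}$ in a bounded domain $\Omega\subset\mathbb R^2$, with $0\le A_k\le C$ and $\int_{\Omega}e^{w_k}\le C$. Suppose $\max_Kw_k\to\infty$ for some compact $K\subset\Omega$. Then, along a subsequence, there is a finite set $\Sigma\subset \Omega$ such that $w_k\to-\infty$ locally uniformly in $\Omega\setminus\Sigma$ and $A_ke^{w_k}\rightharpoonup\sum_{q\in\Sigma}\alpha_q\delta_q$, with all $\alpha_q\ge 4\pi$.}

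\medskip

Set
$$v_k=u_k+\log H_k,\qquad f_k=\Delta\log H_k,\qquad \rho_k=|z|^{2N}e^{v_k}.$$
Then $v_k\in C^3(B_{\tau})$, $\Delta v_k=f_k-\rho_k$ and $\|f_k\|_{C^1}\le C$. If $G$ is the Green's function of $B_{\tau}$,
\begin{equation}\label{green}
u_k(z)=\bar u_k+\phi_k(z)+\int_{B_{\tau}}G(z,\zeta)\rho_k(\zeta)\,dA,\qquad |\phi_k|\le C.
\end{equation}
Since $\rho_k$ is bounded in $L^1$ and locally bounded in $B_{\tau}\setminus\{0\}$, (\ref{green}) shows that $\nabla u_k$ is locally bounded there. Hence so is $\nabla\rho_k$, and interior estimates give
\begin{equation}\label{away}
|\nabla v_k|+|D^2v_k|\le C(K)\quad\mbox{on every compact } K\subset B_{\tau}\setminus\{0\}.
\end{equation}

For a real function $v$ we define
$$Q[v]=z\Big(v_{zz}-\frac 12v_z^2\Big)-Nv_z.$$
If $\psi$ is a constant multiple of $e^{-v/2}$, differentiation gives
\begin{equation}\label{linear}
z\psi_{zz}-N\psi_z=-\frac 12Q[v]\,\psi.
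\end{equation}
Let $Q_k=Q[v_k]$. Then $4\partial_{\bar z}Q_k=z\partial_z(f_k-\rho_k)-(N+z\partial_zv_k)(f_k-\rho_k)$. Since $z\partial_z\rho_k=(N+z\partial_zv_k)\rho_k$, the terms with $\rho_k$ cancel:
\begin{equation}\label{dbar}
4\partial_{\bar z}Q_k=z\partial_zf_k-(N+z\partial_zv_k)f_k.
\end{equation}

The next lemma is the resonance condition. It requires no bound on $\Psi_k$.

\begin{lem}\label{lem-res}
Let $\Psi_k\in C^3(D)$ be real valued. Suppose that $F_k=z^2\partial_z^2\Psi_k-Nz\partial_z\Psi_k$ converges in $L^1_{loc}(D)$ to a polynomial $F=\sum a_{j,l}z^j\bar z^l$. Then $a_{n,0}+\overline{a_{0,n}}=0$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-res}:}
Write the $e^{in\theta}$ component of a function $g$ on $D$ as $z^n\langle g\rangle(s)$, where $s=|z|^2$, and let $E=s\frac{d}{ds}$. Then
$$\langle z\partial_zg\rangle=(E+n)\langle g\rangle,\qquad \langle\bar z\partial_{\bar z}g\rangle=E\langle g\rangle.$$
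We have $F_k=z\partial_z(z\partial_z-n)\Psi_k$ and, because $\Psi_k$ is real, $\bar F_k=\bar z\partial_{\bar z}(\bar z\partial_{\bar z}-n)\Psi_k$. Thus $\langle F_k\rangle=(E+n)E\langle\Psi_k\rangle$ and $\langle\bar F_k\rangle=(E-n)E\langle\Psi_k\rangle$, so that
$$(E-n)\langle F_k\rangle=(E+n)\langle\bar F_k\rangle.$$
This identity passes to the limit in the sense of distributions on $(0,1)$. The functions $\langle F\rangle$ and $\langle\bar F\rangle$ are polynomials in $s$ with constant terms $a_{n,0}$ and $\overline{a_{0,n}}$. Comparing constant terms we get $-na_{n,0}=n\overline{a_{0,n}}$. $\Box$

\section{Expansion of the coefficient}
Let $B=B_{\tau/2}$, let $\nu_k$ be the measure $\frac 1{8\pi}\rho_k\,dA$ restricted to $B$, and set
$$T_k(z)=\int\frac{d\nu_k(\zeta)}{z-\zeta},\qquad S_k(z)=\int\frac{\bar z-\bar\zeta}{z-\zeta}\,d\nu_k(\zeta).$$
These functions are continuous and $|S_k|\le\nu_k(B)\le C$. In the sense of distributions in $B$ we have $\partial_{\bar z}S_k=T_k$ and $\partial_{\bar z}T_k=\rho_k/8$.

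\begin{lem}\label{lem-exp}
The sequence $\partial_zv_k(0)$ is bounded, and there is a bounded sequence $b_k\in\mathbb C$ such that, for $|z|\le\tau/4$,
\begin{align}
\partial_zv_k(z)&=-2T_k(z)+O(1),\label{exp-v}\\
Q_k(z)&=-N\partial_zv_k(0)+b_kz+\frac{f_k(0)}4\big(2zS_k(z)-N\bar z\big)+O(|z|^{3/2}).\label{exp-Q}
\end{align}
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-exp}:}
If $g\in C(\bar B)$ and $\partial_{\bar z}g\in L^{\infty}(B)$, the Cauchy-Pompeiu formula reads
\begin{equation}\label{cauchy}
g(z)=\frac 1{2\pi i}\int_{\partial B}\frac{g(\zeta)}{\zeta-z}\,d\zeta-\frac 1{\pi}\int_B\frac{\partial_{\bar\zeta}g(\zeta)}{\zeta-z}\,dA.
\end{equation}
The maximum principle, applied to the holomorphic term, gives
\begin{equation}\label{max}
\sup_B|g|\le\sup_{\partial B}|g|+C\|\partial_{\bar z}g\|_{L^{\infty}(B)}.
\end{equation}
The function $g_k=\partial_zv_k+2T_k$ satisfies $\partial_{\bar z}g_k=f_k/4$, and it is bounded on $\partial B$ by (\ref{as-2}) and (\ref{away}). So $|g_k|\le C$ in $B$, which proves (\ref{exp-v}).

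Next let
$$R_k=Q_k-\frac 12zf_kS_k+\frac N4f_k(0)\bar z.$$
When we substitute $\partial_zv_k=g_k-2T_k$ in (\ref{dbar}), the terms with $T_k$ cancel:
$$4\partial_{\bar z}R_k=z\big(\partial_zf_k-f_kg_k-2S_k\partial_{\bar z}f_k\big)-N\big(f_k-f_k(0)\big)=O(|z|).$$
By (\ref{away}), $R_k$ is bounded on $\partial B$. Hence $R_k(0)=-N\partial_zv_k(0)$ is bounded by (\ref{max}). Now apply (\ref{cauchy}) to $R_k$ and insert
$$\frac 1{\zeta-z}=\frac 1{\zeta}+\frac z{\zeta^2}+\frac{z^2}{\zeta^2(\zeta-z)}.$$
The first term gives $R_k(0)$ and the second gives $b_kz$ with $|b_k|\le C$. For $|z|\le\tau/4$ the third contributes at most
$$C|z|^2\Big(1+\int_B\frac{dA}{|\zeta||\zeta-z|}\Big)\le C|z|^2\log\frac{\tau}{|z|}.$$
Since $zf_kS_k=zf_k(0)S_k+O(|z|^2)$, (\ref{exp-Q}) follows. $\Box$

\medskip

The constant term in (\ref{exp-Q}) can be removed by a change of variable. Let $a_k=\partial_zv_k(0)/(N+2)$, $M_k(z)=z/(1+a_kz)$, and
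\begin{equation}\label{mobius}
u_k^*=u_k\circ M_k-2(N+2)\log|1+a_kz|,\qquad H_k^*=H_k\circ M_k.
\end{equation}
Since $a_k$ is bounded and $|M_k|^{2N}|M_k'|^2=|z|^{2N}|1+a_kz|^{-2(N+2)}$, the pair $(u_k^*,H_k^*)$ satisfies (\ref{eq-u})--(\ref{as-3}) on a smaller fixed disk, with $p_k^*=M_k^{-1}(p_k)=p_k(1+o(1))$. The bound on the boundary oscillation comes from (\ref{away}). Moreover $\Delta(\log H_k^*)(0)=f_k(0)$ and $\partial_z(u_k^*+\log H_k^*)(0)=0$. So in the proof of Theorem \ref{thm-1} we may assume
\begin{equation}\label{normal}
\partial_zv_k(0)=0.
\end{equation}

\section{The profile of bubbling solutions}
Let
$$V_k(y)=v_k(p_ky)+2n\log|p_k|,$$
and let $\tilde\nu_k$ be the image of $\nu_k$ under $z\mapsto y=z/p_k$. Its density on $p_k^{-1}B$ is $\frac 1{8\pi}|y|^{2N}e^{V_k}$. By Lemma \ref{lem-exp}, for $y$ in any bounded set,
\begin{equation}\label{scaled}
\partial_yV_k(y)=-2\int\frac{d\tilde\nu_k(\eta)}{y-\eta}+O(|p_k|),\qquad Q[V_k](y)=p_kQ_k(p_ky)=O(|p_k|).
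\end{equation}
The following lemma is a weak form of the result of \cite{kuo-lin,bt}. It follows quickly from (\ref{scaled}), and (\ref{normal}) is not needed for it.

\begin{lem}\label{lem-prof}
Along a subsequence, $\tilde\nu_k\rightharpoonup\sum_{\omega^n=1}\delta_{\omega}$ against compactly supported continuous functions, and there are real constants $c_k$ such that
$$\psi_k:=e^{(c_k-V_k)/2}\to|y^n-1|^2\quad\mbox{locally uniformly in } D.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{lem-prof}:}
The function $w_k(y)=u_k(p_ky)+2n\log|p_k|$ solves $-\Delta w_k=|y|^{2N}H_k(p_ky)e^{w_k}$, and $w_k(1)\to\infty$ by (\ref{as-3}). Apply Theorem A on the annuli $1/j<|y|<j$ and take a diagonal subsequence. Since the total mass is bounded, we obtain a finite set $\Sigma$ containing $1$, to which we add the point $0$, such that the density of $\tilde\nu_k$ tends to zero locally uniformly off $\Sigma$ and
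$$\tilde\nu_k\rightharpoonup\sum_{q\in\Sigma}m_q\delta_q,\qquad m_0\ge 0,\quad m_q\ge\frac 12\ \mbox{ for } q\neq 0.$$
The kernel $1/(y-\eta)$ tends to zero as $\eta\to\infty$. So the first part of (\ref{scaled}) gives
$$\partial_yV_k\to-2W,\qquad W(y)=\sum_{q\in\Sigma}\frac{m_q}{y-q},$$
locally uniformly off $\Sigma$. Passing to the limit of distributions in the second part we get
$$y(W'+W^2)=NW.$$
On a small disk disjoint from $\Sigma$ write $W=P'/P$ with $P$ holomorphic. Then $yP''=NP'$, so $P$ is a linear combination of $1$ and $y^n$, and $W=P'/P$ holds as an identity of rational functions. Since $W$ has a pole at $1$, $P$ is a multiple of $y^n-1$. Therefore
$$W=\sum_{\omega^n=1}\frac 1{y-\omega}=\partial_y\log|y^n-1|^2.$$
This identifies the limit measure, and it shows that $\nabla(-V_k/2)\to\nabla\log|y^n-1|^2$ locally uniformly in the connected set $D$. $\Box$

\begin{rem}\label{rem-weight}
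By Lemma \ref{lem-prof}, $\int_{B_{2|p_k|}}H_ke^{u_k}\ge(2|p_k|)^{-2N}(8\pi n+o(1))\to\infty$. So for every $N\ge 1$ the hypotheses cannot all hold if the weight is omitted from the integral in (\ref{as-1}).
\end{rem}

\section{Proof of Theorem \ref{thm-1}}
We assume (\ref{normal}), and we allow any $N\ge 1$ until the last step. By (\ref{exp-Q}) and (\ref{scaled}), for $y\in D$,
\begin{equation}\label{Q-scaled}
\frac{yQ[V_k](y)}{|p_k|^2}=\frac{p_k}{\bar p_k}b_ky^2+\frac{f_k(0)}4\Big(2y^2\int\frac{\bar y-\bar\eta}{y-\eta}\,d\tilde\nu_k(\eta)-N|y|^2\Big)+O(|p_k|^{1/2}).
\end{equation}
The kernel has modulus one, it is continuous for $\eta\neq y$, and it equals $\bar\eta/\eta+O(1/|\eta|)$ for $|\eta|>2$. Define the bounded sequence
$$\kappa_k=\int_{|\eta|>2}\frac{\bar\eta}{\eta}\,d\tilde\nu_k(\eta).$$
By Lemma \ref{lem-prof} we have $\int_{|\eta|>2}|\eta|^{-1}d\tilde\nu_k\to 0$ and hence, pointwise and boundedly in $D$,
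\begin{equation}\label{S-limit}
\int\frac{\bar y-\bar\eta}{y-\eta}\,d\tilde\nu_k(\eta)-\kappa_k\to\sum_{\omega^n=1}\frac{\bar y-\bar\omega}{y-\omega}=\frac{ny^{n-2}(|y|^2-1)}{y^n-1}.
\end{equation}
Here we used the partial fractions
$$\sum_{\omega^n=1}\frac 1{y-\omega}=\frac{ny^{n-1}}{y^n-1},\qquad \sum_{\omega^n=1}\frac{\bar\omega}{y-\omega}=\frac{ny^{n-2}}{y^n-1}.$$
Along a subsequence the limits
\begin{equation}\label{c-beta}
c=\lim_{k\to\infty}f_k(0),\qquad \beta=\lim_{k\to\infty}\Big(\frac{p_k}{\bar p_k}b_k+\frac 12f_k(0)\kappa_k\Big)
\end{equation}
exist. We apply Lemma \ref{lem-res} to the real functions $\Psi_k=-2|p_k|^{-2}\psi_k$. By (\ref{linear}), $F_k=|p_k|^{-2}yQ[V_k]\psi_k$. By (\ref{Q-scaled}), (\ref{S-limit}) and Lemma \ref{lem-prof}, $F_k$ converges in $L^1_{loc}(D)$ to the polynomial
$$F=\Big(\beta y^2-\frac{Nc}4|y|^2\Big)|y^n-1|^2+\frac{nc}2\,y^n(1-|y|^2)(1-\bar y^n).$$
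Since $F$ is divisible by $y$, it has no $\bar y^n$ term. By Lemma \ref{lem-res} it has no $y^n$ term either. The terms of $F$ that do not contain $\bar y$ are
\begin{equation}\label{holo}
\beta y^2+\frac{nc}2\,y^n-\beta y^{n+2}.
\end{equation}
If $N\ge 2$, then $n\neq 2$, and therefore $c=0$. This proves Theorem \ref{thm-1}. $\Box$

\section{The case $N=1$}

\noindent{\bf Proof of Theorem \ref{thm-2}:}
For $n=2$, (\ref{holo}) gives $c+\beta=0$ once (\ref{normal}) has been arranged. It remains to compute $\beta$. We begin in the original variable, and we may assume $h_k\to h>0$ in $C^2_{loc}(B_{\tau})$. Let $L=\log h$.

By Lemma \ref{lem-prof}, $\int_{B_{2|p_k|}}\rho_k\to 16\pi$. If $\bar u_k$ were bounded below along a subsequence, (\ref{green}) would give $\liminf u_k(z)\ge-8\log|z|-C$ for $z\neq 0$, and Fatou's lemma would contradict (\ref{as-1}). So $\bar u_k\to-\infty$. By (\ref{green}), $\rho_k\to 0$ locally uniformly in $B_{\tau}\setminus\{0\}$, and we may assume $\nu_k\rightharpoonup m\delta_0$ on $\bar B$, with $m\ge 2$. Since $\nabla_zG(z,\zeta)=0$ for $\zeta\in\partial B_{\tau}$, (\ref{green}) also gives
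\begin{equation}\label{outer}
\partial_zv_k\to-\frac{2m}z+L_z\quad\mbox{locally uniformly in } B_{\tau}\setminus\{0\}.
\end{equation}
Consequently, as distributions on the punctured disk,
\begin{equation}\label{outer-Q}
Q_k\to\frac{2m(2-m)}z+(2m-1)L_z+z\Big(L_{zz}-\frac 12L_z^2\Big).
\end{equation}
By Lemma \ref{lem-exp} this limit is bounded near the origin, so $m=2$.

Now we make the change (\ref{mobius}), with $a_k\to a$. We still have $\nu_k\rightharpoonup 2\delta_0$, and (\ref{outer}) and (\ref{outer-Q}) remain true on the smaller disk with $h$ replaced by
$$h^*(z)=|1+az|^2\,h\Big(\frac z{1+az}\Big).$$
Since $h^*(0)=h(0)$ and $h^*_{zz}(0)=h_{zz}(0)$, we may drop the stars and assume (\ref{normal}).

The total mass of $\tilde\nu_k$ tends to $2$, so $\kappa_k\to 0$ by Lemma \ref{lem-prof}. Also $S_k(z)\to 2\bar z/z$ for $z\neq 0$. With $b=\lim b_k$, comparison of (\ref{exp-Q}) and (\ref{outer-Q}) yields
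$$3L_z+z\Big(L_{zz}-\frac 12L_z^2\Big)=bz+\frac{3c}4\bar z+O(|z|^{3/2}).$$
Hence $L_z(0)=0$ and $b=4L_{zz}(0)=4h_{zz}(0)/h(0)$. By (\ref{c-beta}), the relation $c+\beta=0$ is (\ref{n-one}).

Finally, if $\nabla h_k(0)\to 0$, then (\ref{n-one}) gives $|\Delta h_k(0)|-4|\partial_z^2h_k(0)|\to 0$. The last assertion follows from $4\det D^2h_k=(\Delta h_k)^2-16|\partial_z^2h_k|^2$. $\Box$

\begin{rem}
We keep $\nabla h_k(0)\to 0$ as a hypothesis, instead of quoting it from \cite{wz-plms}, because it does not follow from (\ref{as-1})--(\ref{as-3}). Take $H_k\equiv 1$ and the global solutions
$$\log\frac{8n^2\epsilon_k^2}{(\epsilon_k^2+|z^n-p_k^n|^2)^2},\qquad p_k\to 0,\quad \epsilon_k=o(|p_k|^n),$$
and transform them as in (\ref{mobius}) with a fixed $a$, $0<|a|<1/\tau$. The resulting sequence satisfies (\ref{eq-u})--(\ref{as-3}), and $h_k\to|1+az|^{2N}$.
\end{rem}

\noindent{\bf Proof of Theorem \ref{thm-3}:}
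We look for solutions that depend on $\xi=z^2$, and use the classical Pohozaev argument for the mean field equation on a disk (see \cite{clmp}). Let $\ell(\xi)=\xi_1-|\xi|\le 0$ and $0<t_k\uparrow 8\pi$. By Moser's inequality \cite{moser},
$$\log\int_{B_1}e^U\le\frac 1{16\pi}\int_{B_1}|\nabla U|^2+C,\qquad U\in H^1_0(B_1),$$
the functional $\frac 12\int_{B_1}|\nabla U|^2-t_k\log\int_{B_1}e^{\ell+U}$ has a minimizer $U_k\in H^1_0(B_1)$. Since $\ell$ is Lipschitz, $U_k\in C^2(\bar B_1)$, and for some $\lambda_k>0$
$$-\Delta U_k=\sigma_k:=\lambda_ke^{\ell+U_k},\qquad \int_{B_1}\sigma_k=t_k.$$
Let $j_k=-\partial_rU_k$ on $\partial B_1$. We multiply the equation by $\xi\cdot\nabla U_k$, by $\partial_1U_k$ and by $\xi_1$, and integrate by parts. Using $\xi\cdot\nabla\ell=\ell$ we obtain
\begin{align}
\int_{B_1}(2+\ell)\sigma_k&=\int_{\partial B_1}\Big(\frac 12j_k^2+\lambda_ke^{\ell}\Big),\label{poh-1}\\
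\int_{B_1}\Big(1-\frac{\xi_1}{|\xi|}\Big)\sigma_k&=\int_{\partial B_1}\Big(\frac 12j_k^2+\lambda_ke^{\ell}\Big)\xi_1,\qquad \int_{B_1}\xi_1\sigma_k=\int_{\partial B_1}j_k\xi_1.\label{poh-2}
\end{align}
Since $\int_{\partial B_1}j_k=t_k$, (\ref{poh-1}) can be written as
$$\frac 12\int_{\partial B_1}\Big(j_k-\frac{t_k}{2\pi}\Big)^2+\lambda_k\int_{\partial B_1}e^{\ell}+\int_{B_1}|\ell|\sigma_k=2t_k-\frac{t_k^2}{4\pi}\to 0.$$
Each term on the left therefore tends to zero, and then so do both right hand sides in (\ref{poh-2}). As $|\xi|=\xi_1+|\ell|$, we conclude that
\begin{equation}\label{conc}
\int_{B_1}|\xi|\sigma_k\to 0,\qquad \int_{B_1}\Big(1-\frac{\xi_1}{|\xi|}\Big)\sigma_k\to 0.
\end{equation}
Thus $\sigma_k\rightharpoonup 8\pi\delta_0$. By Theorem A, applied to $U_k+\log\lambda_k$, $\sigma_k\to 0$ locally uniformly in $B_1\setminus\{0\}$.

We claim that $\max_{\bar B_{1/2}}|\xi|^2\sigma_k\to\infty$. If this maximum stayed bounded along a subsequence, then for $0<|\xi|\le 1/4$ Green's formula would give
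$$|\nabla U_k(\xi)|\le C\int_{B_1}\frac{\sigma_k(\eta)}{|\xi-\eta|}\,dA\le\frac C{|\xi|},$$
as one sees by splitting the integral at $|\eta-\xi|=|\xi|/2$. Hence $\max_{\partial B_r}\sigma_k\le C\min_{\partial B_r}\sigma_k$ for $r\le 1/4$. The second integral in (\ref{conc}) would then be at least $C^{-1}\int_{B_{1/4}}\sigma_k\to 8\pi/C$, a contradiction. This proves the claim, and the maximum points must tend to the origin.

Finally let $u_k(z)=U_k(z^2)+\log(4\lambda_k)$ and $H_k(z)=e^{\ell(z^2)}=e^{-2x_2^2}$. Then
$$-\Delta u_k=4|z|^2\sigma_k(z^2)=|z|^2H_ke^{u_k},\qquad \int_{B_1}|z|^2H_ke^{u_k}=2t_k,$$
and $u_k$ is constant on $\partial B_1$. The convergence of $\sigma_k$ away from the origin gives (\ref{as-2}), and the claim gives (\ref{as-3}). $\Box$

\end{document}
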